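# A one-page proof of the Azar–Vardi lower bound for colored packets with deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar and Vardi proved that, in every metric space of transition times, no randomized online algorithm for colored packets with minimum laxity $L$ has competitive ratio better than $1-\Omega(\min\{1,\sqrt{\mathrm{MST}/L}\})$. We give a one-page, self-contained proof with the explicit constant $1/24$. It needs no embedding and no case analysis: we fix a list of inputs in advance and add three counting inequalities. We also give a short analysis of the matching algorithm. Finally, the same argument removes the logarithmic gap for asymmetric transition times.

## 1. Introduction

### The problem

Let $(V,w)$ be a finite metric space of at least two *colors*. Time consists of slots $1,2,\dots$. A packet has a color, a release slot $r$ and a deadline $d$. It may be sent in any slot of its *window* $[r,d]$, and its *laxity* is $d-r$.

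A schedule sends at most one packet per slot. Between consecutive transmissions of colors $u$ and $v$, it must spend at least $w(u,v)$ slots sending nothing. The goal is to send as many packets as possible. An online algorithm learns of each packet at its release. We write $\mathrm{ALG}(\sigma)$ and $\mathrm{OPT}(\sigma)$ for the numbers of packets sent on input $\sigma$ by the algorithm and by an optimal offline schedule.

Let $M$ be the weight of a minimum spanning tree of $(V,w)$. Let $L\ge1$ be an integer, and put $\delta=M/L$.

> **Theorem 1.** For every such metric space, every $L\ge 1$, and every deterministic or randomized online algorithm, there is an input $\sigma$ with minimum laxity $L$ such that
> $$\mathbb E[\mathrm{ALG}(\sigma)]\le\Big(1-\frac{\min\{1,\sqrt\delta\}}{24}\Big)\,\mathrm{OPT}(\sigma).$$

Transition times count slots, so we take $w$ to be integer-valued. This loses nothing: the metric $\lceil w\rceil$ has the same feasible schedules as $w$, and its minimum spanning tree is no lighter.

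### Previous results

For the uniform metric on $C$ colors, Azar, Feige, Gamzu, Moscibroda and Raghavendra [1] gave a $(1-O(\sqrt{C/L}))$-competitive algorithm and a hardness bound of $1-\Omega(C/L)$.

Theorem 1, with unspecified constants, is the main result of Azar and Vardi [2, Theorem 3]. It contains their bounds for star and uniform metrics. They also gave a matching algorithm. Their later paper [3] obtains the hardness bound by the same method, and I know of no other proof. That method has three stages.

1. The bound is proved for star metrics. After each block of time, the adversary examines the algorithm's probabilities and may stop, in one of three termination cases. The last case is analyzed through pairs of "good" blocks, each defined by three events.
2. Every metric is embedded into a star so that Steiner trees containing a fixed root do not gain weight. This uses a modified Prim algorithm and three lemmas.
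3. The three termination cases are rechecked in the general metric.

### What is new

The contribution is the proof. We keep the general shape of the inputs in [2]: packets of one color with a late deadline, periodic batches of more urgent packets in proportion to tree weights, and a final burst.

The main change is to **put packets at both ends of every tree edge**. In [2], an edge contributes packets only at its end farther from the root. The resulting bound on travel applies only to walks through the root, so the adversary must also force the algorithm to keep returning there. With packets at both ends, one linear inequality, (1) below, holds in every block of every schedule. It follows directly from the minimality of the tree.

This removes the star case, the embedding, the termination case that forces returns to the root, and the good blocks. Since the inequality is linear, we can sum it instead of testing thresholds. The inputs therefore do not depend on the algorithm, and probability enters only through one expectation. The offline optima are exact, so one calculation covers all values of $\delta$.

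The exchange argument behind (1) is an unrooted variant of the classical one for spanning-tree cost sharing [4, 5]. The final averaging is the easy direction of Yao's principle [9].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements and are not used in it.

## 2. Proof of Theorem 1

**The inputs.** Fix a minimum spanning tree and a color $o$. (If an initial color is prescribed, let it be $o$.) Put
$$k=\max\{1,\lfloor\sqrt{L/M}\rfloor\},\qquad B=4kM,\qquad H=kB=4k^2M .$$
Since $2k>\sqrt{L/M}$, we have $H>L$. Divide slots $1,\dots,H$ into $k$ *blocks* of $B$ slots each.

A *batch* contains, for each tree edge $uv$, exactly $k\,w(u,v)$ packets of color $u$ and as many of color $v$. It thus has $2kM$ packets. All of them have deadline $2H$.

- Input $\sigma_0$ releases a batch in the first slot of each block. It also releases $H$ packets in slot $1$ and $2H$ packets in slot $H+1$, all with color $o$ and deadline $3H$.
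- For $1\le i\le k$, input $\sigma_i$ agrees with $\sigma_0$ through slot $iB$. In slot $iB+1$ it releases a *burst* of $2H-iB$ packets with color $o$ and deadline $2H$. It releases nothing else.

Every laxity is at least $H-1\ge L$.

**Three inequalities.** Fix the algorithm's random bits, and write $\operatorname{loss}(\sigma)=\mathrm{OPT}(\sigma)-\mathrm{ALG}(\sigma)$. In the run on $\sigma_0$, let

- $X_i$ be the number of slots of block $i$ in which nothing is sent;
- $Y_i$ be the number of packets of the $i$-th batch that are unsent at the end of block $i$.

We claim that, for $1\le i\le k$,
$$X_i+Y_i/k\ \ge\ M, \tag{1}$$
$$\operatorname{loss}(\sigma_0)\ \ge\ X_1+\dots+X_k, \tag{2}$$
$$\operatorname{loss}(\sigma_i)\ \ge\ Y_i. \tag{3}$$

*Proof of (1).* The colors sent in block $i$, in order, form a possibly empty walk $W_i$ of length at most $X_i$. Call a tree edge *missed* if at least one of its ends is not on $W_i$. A missed edge $e$ leaves at least $k\,w(e)$ of its own packets unsent, so the missed edges have total weight at most $Y_i/k$. The two ends of every other tree edge are connected by $W_i$. Hence $W_i$ and the missed edges together connect all of $V$, and so they weigh at least $M$.

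*Proof of (2).* Offline, the packets with deadline $3H$ fill all of the slots $1,\dots,3H$. The algorithm sends nothing in at least $\sum_i X_i$ of these slots, and it can send nothing after them.

*Proof of (3).* Offline, every packet of $\sigma_i$ can be sent. In each of the first $i$ blocks, walk around the tree from $o$ back to $o$, sending that block's batch along the way. This takes $2M+2kM\le B$ slots. Then send the burst in slots $iB+1,\dots,2H$, and the remaining $H$ packets in slots $2H+1,\dots,3H$.

The online algorithm behaves as it does on $\sigma_0$ through slot $iB$. It then holds at least $Y_i+(2H-iB)$ packets due by slot $2H$, and it has only $2H-iB$ slots for them. So it drops at least $Y_i$ packets.

**Adding up.** By (2), (3) and (1),
$$\operatorname{loss}(\sigma_0)+\frac1k\sum_{i=1}^k\operatorname{loss}(\sigma_i)\ \ge\ \sum_{i=1}^k\Big(X_i+\frac{Y_i}{k}\Big)\ \ge\ kM. \tag{4}$$
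Take expectations over the random bits. The coefficients on the left sum to $2$, and $\mathrm{OPT}\le 3H$ on every input. Hence some $\sigma_j$ satisfies
$$\mathbb E[\operatorname{loss}(\sigma_j)]\ \ge\ \frac{kM}{2}\ =\ \frac{3H}{24k}\ \ge\ \frac{\min\{1,\sqrt\delta\}}{24}\,\mathrm{OPT}(\sigma_j).$$

To make the minimum laxity exactly $L$, shorten the deadline of one color-$o$ packet of the first batch to $L+1$, in all the inputs. The offline schedule in (2) does not use this packet, and the one in (3) can send it in slot $1$. So the proof is unchanged. ∎

**Remark (additive constants do not help).** Choose $\sigma_0$ with probability $1/2$ and each other $\sigma_i$ with probability $1/(2k)$. By (4), every algorithm has expected loss at least $kM/2$. Now play $n$ independent copies, each lasting $3H$ slots, with $M$ empty slots between copies. Any transition fits in such a gap, so the offline optima add up. The expected loss is at least $nkM/2$, while $\mathrm{OPT}\le 3nH$. Letting $n\to\infty$ shows that the bound persists when the definition of competitive ratio allows an additive constant.

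## 3. The matching algorithm

Let $T$ be the length of a shortest tour through all colors, so $T\le 2M$. The next theorem shows that Theorem 1 is tight up to the constant. The algorithm is the phase algorithm of [1, 2], with the time for the tour reserved in advance. The analysis in [2] invokes a perturbation theorem from [1]. We use instead the standard busy-interval argument for earliest-deadline-first scheduling. Symmetry of $w$ is not needed.

> **Theorem 2** ([2])**.** There is a deterministic online algorithm with $\mathrm{ALG}\ge(1-3\sqrt{T/L})\,\mathrm{OPT}$ on all inputs whose laxities are at least $L$.

*Proof.* Assume $L>9T$, since otherwise there is nothing to prove. Divide time into *phases* of $P=\lfloor\sqrt{TL}\rfloor$ slots. Then $T<P<L/3$. Put $K=P-T$.

For a packet $p$, let $I(p)$ be the set of phases contained in its window. This is a nonempty interval. The window lies within $I(p)$ and the two adjacent phases, so $(|I(p)|+2)P>L$.

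In phase $j$, the algorithm considers the unsent packets $p$ with $j\in I(p)$. It picks the $K$ with smallest $\max I(p)$, or all of them if there are fewer. It sends them during one tour from $o$ back to $o$.

Call a phase *$d$-full* if $K$ packets are sent in it, all with $\max I\le d$. By the selection rule, a phase is $d$-full whenever a packet with $\max I\le d$ is considered in it but not picked.

Let $p$ be a packet that is never sent, and put $d=\max I(p)$. All phases of $I(p)$ are $d$-full. Let $J(p)\supseteq I(p)$ be the longest interval of $d$-full phases ending at $d$. Every packet $q$ sent during $J(p)$ has $I(q)\subseteq J(p)$. Otherwise $q$ would have been passed over in the phase just before $J(p)$, making that phase $d$-full too.

Let $U$ be the union of the intervals $J(p)$, and let $R$ be the number of packets $q$ with $I(q)\not\subseteq U$. By the previous paragraph, all $R$ of these packets are sent, and they are sent outside $U$. Hence
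$$\mathrm{ALG}\ge R+\sum_J K|J|,$$
where $J$ ranges over the maximal intervals of $U$. The windows of the packets with $I(q)\subseteq J$ all lie in one range of $(|J|+2)P$ slots, so
$$\mathrm{OPT}\le R+\sum_J(|J|+2)P.$$
Each $J$ contains some $I(p)$, so $(|J|+2)P>L$. Therefore
$$\frac{K|J|}{(|J|+2)P}\ \ge\ \Big(1-\frac TP\Big)\Big(1-\frac{2P}{L}\Big)\ \ge\ 1-\frac TP-\frac{2P}L\ \ge\ 1-3\sqrt{T/L}.$$
The last step holds because $s=P/\sqrt{TL}$ lies in $[1/2,1]$, where $1/s+2s\le3$. ∎

## 4. A by-product: asymmetric transition times

Now let $w$ satisfy the triangle inequality without being necessarily symmetric. Assume that every change of color takes a positive integer number of slots. Let $T$ be the length of a shortest directed tour, so that $|V|\le T$ and $w(u,v)\le T$ for all $u,v$. Put $\gamma=T/L$.

For deterministic algorithms and $\gamma<1/\log|V|$, Azar and Vardi [2, Theorem 4] proved a hardness bound of $1-\Omega(\sqrt{\gamma/\log|V|})$. The argument of Section 2 removes the logarithm and allows randomization. The result matches Theorem 2 and appears to be new.

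> **Theorem 3.** There is an absolute constant $c>0$ such that, for every such $(V,w)$ and every $L\ge1$, no randomized online algorithm has competitive ratio better than $1-c\min\{1,\sqrt\gamma\}$.

Here, and only here, we use an outside result. The standard linear relaxation of the asymmetric TSP has constant integrality ratio (Svensson, Tarnawski and Végh [6]), and this ratio is at most $22$ (Traub and Vygen [7]). Applied to an optimal dual solution [7, Section 3], this gives the following statement.

> There are reals $\pi_v$ for $v\in V$, and $y_S\ge0$ for $\emptyset\ne S\subsetneq V$, such that $h=\sum_S y_S$ satisfies $T/44\le h\le T/2$, and for all $u,v$,
> $$w'(u,v):=w(u,v)+\pi_u-\pi_v\ \ge\sum_{S\text{ separating }u\text{ and }v}y_S .$$

This relaxation was used for cost sharing by Toriello and Uhan [8].

*Proof of Theorem 3.* For each set $S$, choose two *ends*: one color in $S$ and one outside it. Let $a_v$ be the sum of $y_S$ over the sets having $v$ as an end. Then $\sum_v a_v=2h\le T$.

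Use the inputs of Section 2 with
$$k=\max\{88,\lfloor\sqrt{L/T}\rfloor\},\qquad B=4kT,\qquad H=kB>L,$$
where a batch now has $\lfloor ka_v\rfloor+1$ packets of each color $v$. Sending a batch along a shortest tour takes at most $kT+|V|+T\le B$ slots. So (2) and (3) hold as before.

For each $S$, the walk $W_i$ either misses an end of $S$, or visits both ends and so has a step separated by $S$. The sets of the first kind have total $y$-value at most $Y_i/k$. Those of the second kind have total $y$-value at most $w'(W_i)$. In place of (1) we get
$$w'(W_i)+Y_i/k\ge h.$$

Concatenate $W_1,\dots,W_k$ and add one step back to the start. The resulting closed walk has $w$-length at most $\sum_iX_i+T$. Its $w'$-length is the same, because the terms $\pi_v$ cancel. Since $w'\ge0$, it follows that $\sum_i w'(W_i)\le\sum_iX_i+T$. (This is trivial if all the walks are empty.) Hence
$$\operatorname{loss}(\sigma_0)+\frac1k\sum_{i=1}^k\operatorname{loss}(\sigma_i)\ \ge\ kh-T\ \ge\ \frac{kT}{88}.$$

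So some input has expected loss at least $kT/176$, while its optimum is at most $3H=12k^2T$. The relative loss is at least $1/(2112k)$. Since $k\le 88/\min\{1,\sqrt\gamma\}$, the theorem follows. ∎
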